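\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\ZZ{\mathcal Z}
\def\m{\mathsf m}
\def\h{\mathsf h}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Real zeta functions and half-monodromy]{Real zeta functions and the half-monodromy of real Milnor fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

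\begin{abstract}
We attach to a real analytic germ $f$, with arbitrary singularities, a finitely generated group carrying a square root of the complex monodromy, a Seifert form and the classes of the two real Milnor fibres. We show that the Euler characteristic of the $n$-th coefficient of a real motivic zeta function of $f$ is an intersection number of real Milnor fibres, one of which has been carried through $n$ half-turns. The theorem of Comte and Fichou on motivic real Milnor fibres is the value at infinity of the resulting identity of series. We then show that the poles of these series give Jordan blocks of the monodromy and that, for an isolated real critical point, the series are topological invariants of $f$ on the pair $(\C^d,\R^d)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let us start from a non-zero real analytic germ $f:(\R^d,0)\to(\R,0)$ and from the space $\mathcal L_n\simeq\R^{nd}$ of real arcs through the origin, truncated modulo $t^{n+1}$. The arcs with $f(\gamma(t))\equiv at^n$ form a semialgebraic set $X_{n,f}^\epsilon$ once we impose $a=1$, $a=-1$, $a>0$, $a<0$ or $a\ne0$. These conditions are labelled by the symbols $\epsilon=1,-1,>,<,naive$. We study the series
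$$\ZZ_f^\epsilon(T)=\sum_{n\ge1}a_n^\epsilon T^n,\qquad a_n^\epsilon=(-1)^{nd}\chi_c(X_{n,f}^\epsilon),$$
which go back to Koike and Parusi\'nski \cite{KP}.

For a polynomial $f$ they are the realizations under $\chi_c$ of the motivic zeta functions $Z_f^\epsilon$ of Comte and Fichou. These authors define the motivic real Milnor fibre $S_f^\epsilon=-\lim_{T\to\infty}Z_f^\epsilon(T)$. When $f$ has an isolated real critical point and $\epsilon\ne naive$, they prove that
$$\chi_c(S_f^\epsilon)=\chi_c(\bar F_\epsilon),$$
where $\bar F_\epsilon$ is the corresponding real Milnor fibre in a closed ball (\cite{CF}, Theorem 4.4). Fichou and Yin \cite{FY} later gave a proof for $\epsilon=\pm1$ which uses neither a resolution nor the hypothesis on the critical point. These results interpret a single value of the rational function $\ZZ_f^\epsilon$.

Over $\C$ the whole series is understood. By Denef and Loeser \cite{DL}, its $n$-th coefficient is the Lefschetz number of the $n$-th iterate of the monodromy, and the formula for the Milnor fibre follows by letting $T$ go to infinity. The lack of a real counterpart of this argument is pointed out in the introduction of \cite{FY}. We provide one here.

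In Sections 1 and 2 we prepare the objects. The real Milnor fibres are cycles of middle dimension in the complex Milnor fibres above $c$ and $-c$, with boundary on a complex quadric. They define classes $e_1,e_{-1}$ in a group $V$. Turning the value of $f$ by the angle $\pi$ gives an automorphism $\m$ of $V$, and intersecting cycles gives a bilinear form. In Section 3 we prove, with no hypothesis on the singularities of $f$, that
$$\ZZ_f^\epsilon(T)=\sum_{n\ge1}\langle \m^ne_\epsilon\,,\,e_1+e_{-1}\rangle\,T^n$$
(Theorem \ref{main}, which covers the five symbols).

Section 4 contains the consequences. The value at infinity is the opposite of the self-intersection of $\bar F_\epsilon$, so the theorem of Comte and Fichou reduces to the Poincar\'e-Hopf theorem (Corollary \ref{limit}). A pole of order $k$ forces a Jordan block of size at least $k$ on the nearby cycles (Corollary \ref{poles}). For curves, the poles of finer real zeta functions are related to the monodromy by Jaudon \cite{Ja}. Finally, under the hypothesis of \cite{CF}, we express the coefficients by linking numbers with $\R^d$ (Theorem \ref{link}) and deduce their topological invariance (Corollary \ref{inv}).

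Several ideas come from earlier work. Real cycles in complex Milnor fibres were studied by Gusein-Zade \cite{GZ}, Jeddi \cite{Je} and Barlet \cite{Ba}, who also transports them along half-circles. McCrory and Parusi\'nski \cite{MP} used the complex monodromy to obtain congruences for real Milnor fibres. Our vector field is a variant of A'Campo's model of the monodromy \cite{AC}, with logarithmic weights as in \cite{FP}, and separating resolutions are used as in \cite{Mc} and \cite{BFLN}. Intersection formulas of a similar shape are known for twisted cycles \cite{KY}.

Throughout, $\chi_c$ is the Euler characteristic with compact supports, $i=\sqrt{-1}$, and $f$ also denotes the complexification of $f$.

\tableofcontents

\section{Real zeta functions and resolutions}

\subsection{The real Denef-Loeser formula.}
Rescaling $t$ gives $X_{n,f}^>\simeq X_{n,f}^1\times\R_{>0}$ and $X_{n,f}^<\simeq X_{n,f}^{-1}\times\R_{>0}$. Hence
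\begin{equation}\label{signs}
a_n^>=-a_n^1,\qquad a_n^<=-a_n^{-1},\qquad a_n^{naive}=-a_n^1-a_n^{-1}.
\end{equation}

Let $U$ be a small ball centred at $0$ in $\C^d$. Canonical resolution \cite{BM} gives a proper modification $\sigma:M\to U$, commuting with complex conjugation and invertible over $\{f\ne0\}$, with the following properties. The function $g=f\circ\sigma$ has divisor $\sum_{j\in\mathcal J}N_jE_j$ and the jacobian of $\sigma$ has divisor $\sum(\nu_j-1)E_j$. The $E_j$ are smooth, stable under conjugation and have normal crossings. Moreover $\sigma^{-1}(0)=\bigcup_{j\in\mathcal K}E_j$ for some $\mathcal K\subset\mathcal J$. We put $E_I=\bigcap_{j\in I}E_j$ and $E_I^0=E_I\setminus\bigcup_{j\notin I}E_j$. We identify $\{g\ne0\}$ with $\{f\neq0\}$, and functions on $U$ with their pull-backs.

A \emph{real chart} at a real point of $E_I^0$, $I\neq\emptyset$, is a small holomorphic chart $((x_m)_{m\in I},y)$, commuting with conjugation, in which $E_m=\{x_m=0\}$ and $g=\pm\prod_{m\in I}x_m^{N_m}$. For $\epsilon=\pm1$, let $\widetilde E_I^{0,\epsilon}$ be the usual covering of $E_I^0(\R)$, whose fibre in such a chart is $\{b\in\R;\ \pm b^{\gcd(N_m)}=\epsilon\}$. We shall use the formula
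\begin{equation}\label{DL}
\ZZ_f^\epsilon(T)=\sum_{I\cap\mathcal K\ne\emptyset}(-2)^{|I|-1}\chi_c(\widetilde E_I^{0,\epsilon})\prod_{j\in I}\frac{(-1)^{\nu_j}T^{N_j}}{1-(-1)^{\nu_j}T^{N_j}}.
\end{equation}
For polynomials it is Theorem 4.2 of \cite{CF} after applying $\chi_c$. For analytic germs it is the Denef-Loeser formula with signs of \cite{KP}, combined with \eqref{signs}.

\subsection{Separating resolutions.}\label{sep}
The resolution is \emph{$n$-separating} if $N_j+N_l>n$ whenever $j\ne l$ and $E_j\cap E_l\ne\emptyset$. Blowing up a non-empty $E_j\cap E_l$ with $N_j+N_l$ minimal removes this pair and only creates pairs with a larger sum. Finitely many such steps therefore make $\sigma$ $n$-separating, and each new stratum maps submersively to an old one. For an $n$-separating resolution, \eqref{DL} gives
\begin{equation}\label{coef}
a_n^\epsilon=\sum_{j\in\mathcal K,\ N_j\mid n}(-1)^{\nu_jn/N_j}\chi_c(\widetilde E_j^{0,\epsilon}),\qquad\epsilon=\pm1.
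\end{equation}

\section{Real Milnor fibres in the complex Milnor fibration}

\subsection{Choice of the neighbourhoods.}\label{choice}
On $\C^d$ we put $r=\sum|z_k|^2$ and $q=\sum z_k^2$.

\begin{remark}\label{product}
Let $G$ be a holomorphic function with normal crossings on a complex manifold, let $p\in G^{-1}(0)$, and let $P$ be a smooth map to $\R^k$ whose restriction to the stratum through $p$ is a submersion at $p$. Write $G=\prod x_m^{N_m}$ near $p$. Then the $x_m$ and the components of $P$ are part of a smooth coordinate system. In particular $(G,P)$ is a submersion near $p$, outside $G^{-1}(0)$.
\end{remark}

We choose $0<c\ll\alpha\ll\rho\ll1$ as follows. For each $I$, take an embedded resolution of $q|_{E_I}$ on the components where $q$ is not identically zero. An analytic function has finitely many critical values on a compact set. So for small $\rho$ the number $\rho^2$ is a regular value of $r$ on every $E_I^0$ and on every stratum of these resolutions. By Remark \ref{product} for $G=q$ and compactness, a small $\alpha$ satisfies:
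\begin{itemize}
\item[(T)] at every point of $E_I^0$ where $r\le\rho^2$ and $0<|q|\le\alpha^2$, the restriction of $q$ to $E_I^0$ is a submersion, and so is that of $(q,r)$ if $r=\rho^2$.
\end{itemize}
These conditions survive the blowings-up of \ref{sep}. Put
$$\mathcal B=\{r\le\rho^2,\ |q|\le\alpha^2\},\quad \Phi_t=\mathcal B\cap f^{-1}(t),\quad A_{t,\tau}=\Phi_t\cap\{q=\alpha^2e^{i\tau}\}.$$
We now apply Remark \ref{product} to $G=g$. For small $c$, at each point of $\mathcal B$ where $0<|f|\le c$, the map formed by $f$, by $q$ if $|q|=\alpha^2$, and by $r$ if $r=\rho^2$, is a submersion. Hence $\Phi_t$ is a compact oriented manifold with corners, of dimension $2d-2$, and by Ehresmann's theorem the pairs $(\Phi_t,A_{t,\tau})$ form a locally trivial family over $\{0<|t|\le c\}\times\R$.

\begin{notation}
For $\epsilon=\pm1$, the set
$$\bar F_\epsilon=\Phi_{\epsilon c}\cap\R^d=\{x\in\R^d;\ f(x)=\epsilon c,\ |x|\le\alpha\}$$
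is the closed real Milnor fibre, and $F_\epsilon$ is its part in the open ball. We orient it as a boundary of $\{|f|\le c\}$, that is by the form $\omega$ such that $(df/f)\wedge\omega=dz_1\wedge\dots\wedge dz_d$. Its boundary lies in $A_{\epsilon c,0}$. As in \cite{CF}, the conditions $0<f<c$ and $-c<f<0$ define $\bar F_>\simeq\bar F_1\times\,]0,1[$ and $\bar F_<\simeq\bar F_{-1}\times\,]0,1[$, and likewise $F_>$ and $F_<$.
\end{notation}

\subsection{Half-monodromy and Seifert form.}

\begin{definition}
Let $V=V_1\oplus V_{-1}$, where $V_\epsilon=H_{d-1}(\Phi_{\epsilon c},A_{\epsilon c,0};\Z)$. Let $e_\epsilon\in V_\epsilon$ be the class of $\bar F_\epsilon$, and put
$$e=e_1+e_{-1},\qquad e_>=-e_1,\qquad e_<=-e_{-1},\qquad e_{naive}=-e.$$
The \emph{half-monodromy} $\m$ is the automorphism of $V$ which sends $V_\epsilon$ to $V_{-\epsilon}$ by transport along $t=\epsilon ce^{is}$, $0\le s\le\pi$, with $\tau=0$.

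For $a\in V_\epsilon$, let $a^+\in H_{d-1}(\Phi_{\epsilon c},A_{\epsilon c,\tau})$ be its transport from the angle $0$ to an angle $\tau\in\,]0,2\pi[$. The sets $A_{\epsilon c,0}$ and $A_{\epsilon c,\tau}$ are disjoint compact subsets of $\partial\Phi_{\epsilon c}$. So for $b\in V_\epsilon$ the intersection number $a^+\cdot b$ is defined, and it does not depend on $\tau$. The \emph{Seifert form} is
$$\langle a,b\rangle=(-1)^{d(d-1)/2}\,a^+\cdot b,$$
the groups $V_1$ and $V_{-1}$ being orthogonal.
\end{definition}

Thus $\m^2$ is the monodromy of $f$. Transport along the real axis shows that these data do not change when $c$ is decreased.

\begin{remark}\label{sign}
The sign is chosen for the following rule. Let $y$ be local holomorphic coordinates on $\Phi_{\epsilon c}$ which are real and positively oriented on $\bar F_\epsilon$. Then the local contribution of a chain $\Gamma$ to $(-1)^{d(d-1)/2}\,\Gamma\cdot\bar F_\epsilon$ is the degree over $0$ of $\im y:\Gamma\to\R^{d-1}$.
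\end{remark}

We use the Poincar\'e-Hopf theorem in the form due to Morse \cite{Mo}. Suppose that a vector field on a compact manifold with corners $Y$ is transverse to each face, and let $\partial'Y$ be the union of the faces where it points inwards. Then its total index is $\chi(Y)-\chi(\partial'Y)$.

\begin{notation}\label{uw}
Let $\mathcal N=\mathcal B\cap\{|f|\le c\}$. By \ref{choice}, and because $(q,r)$ is a submersion of $\C^d$ where $|q|<r$, a partition of unity gives smooth vector fields $u,w$ on $\mathcal N$, tangent to $\{r=\rho^2\}$, such that
$$df(u)=if,\ df(w)=0\ \text{ on }|f|=c,\qquad dq(u)=0,\ dq(w)=iq\ \text{ on }|q|=\alpha^2.$$
Their flows $u_s,w_\tau$ are diffeomorphisms of $\mathcal N$. The map $u_\pi$ induces $\m$, and $w_\tau$ induces $a\mapsto a^+$.
\end{notation}

\begin{prop}\label{zero}
For $\epsilon\in\{1,-1,>,<\}$ one has $\langle e_\epsilon,e\rangle=\chi_c(\bar F_\epsilon)$.
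\end{prop}

\begin{proof}
It suffices to treat $\epsilon=\pm1$. On $\bar F_\epsilon$ we have $\im w_\tau(x)=\tau\im w(x)+O(\tau^2)$. The real vector field $\im w$ is tangent to $\bar F_\epsilon$, and it points outwards on the boundary because $dq(\im w)=q>0$ there. By Remark \ref{sign}, $\langle e_\epsilon,e_\epsilon\rangle$ is its total index, which is $\chi(\bar F_\epsilon)$.
\end{proof}

\section{A topological realization of the zeta functions}

\subsection{The intersection formula.}

\begin{theorem}\label{main}
Let $f:(\R^d,0)\to(\R,0)$ be any non-zero real analytic germ. For every $n\ge1$ and every $\epsilon\in\{1,-1,>,<,naive\}$,
$$(-1)^{nd}\chi_c(X_{n,f}^\epsilon)=\langle\m^ne_\epsilon,e\rangle.$$
Equivalently, $\ZZ_f^\epsilon(T)=\big\langle T\m(1-T\m)^{-1}e_\epsilon,\,e\big\rangle$.
\end{theorem}

\begin{remark}
An arc with $f(\gamma(t))=\epsilon t^n$ sends a small upper half-circle to a path which joins two real points while $f$ turns by $n\pi$. This is why one may expect the two sides to be related. It is not used in the proof.
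\end{remark}

By \eqref{signs} we may assume $\epsilon=\pm1$. We fix $n$ and an $n$-separating resolution, and we let $c$ tend to $0$. Then $\bar F_\epsilon$ lies in arbitrarily small neighbourhoods of the compact set
$$Z=g^{-1}(0)\cap M(\R)\cap\{q\le\alpha^2\}.$$
Four lemmas are needed. We construct near $Z$ a flow which realizes the transport, and we locate the points of $\bar F_\epsilon$ that it brings back to $\R^d$.

\subsection{Logarithmic vector fields.}
A \emph{logarithmic field} is a $C^\infty$ section of the bundle $T_M(-\log g^{-1}(0))$. In a real chart it reads
$$v=\sum_{m\in I}v^m\,x_m\partial_{x_m}+v'\cdot\partial_y,$$
with smooth complex coefficients $v^m,v'$, and its flow is given by $\dot x_m=v^mx_m$, $\dot y=v'$. We call it \emph{real} if it is invariant under conjugation. Its coefficients are then real at real points. Along $E_j$, the section $x_j\partial_{x_j}$ of this bundle does not depend on the chart.

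For $l\in\mathcal J$ let $h_l$ be the logarithm of the norm of the canonical section of $\mathcal O(E_l)$, for a hermitian metric scaled so that $h_l\le-1$ near $Z$. Near $E_l$ the function $h_l-\log|x_l|$ is smooth. So $dh_l(v)$ extends smoothly across $E_l$ for every logarithmic field $v$.

\begin{lemma}\label{fields}
There are real logarithmic fields $\xi_j,\zeta_j$, $j\in\mathcal J$, on a neighbourhood $W\subset\{r<\rho^2\}$ of $Z$, such that:
\begin{enumerate}
\item $(dg/g)(\xi_j)=N_j$ and $(dg/g)(\zeta_j)=0$;
\item $dq(\xi_j)=0$ and $dq(\zeta_j)=N_jq$ on $\{|q|=\alpha^2\}$;
\item along $E_j$, the coefficients of $\xi_j$ are those of $x_j\partial_{x_j}$;
\item $dh_l(\zeta_j)>0$ on $Z\cap E_j\cap E_l$ for $l\ne j$;
\item the tangent vector field $\bar\zeta_j$ induced by $\zeta_j$ on $Z\cap E_j^0$ has finitely many zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (1) to (4) are convex. It is therefore enough to satisfy them near each $p\in Z$ and to glue with a partition of unity invariant under conjugation. Take a real chart at $p\in E_I^0$. If $q(p)<\alpha^2$, we choose it disjoint from $\{|q|=\alpha^2\}$ and put $\theta=0$. If $q(p)=\alpha^2$, then (T) allows us to take $q$ as one of the coordinates $y$, and we put $\theta=q\partial_q$. Fix $m\in I$. For $j\notin I$ take $\xi_j=(N_j/N_m)x_m\partial_{x_m}$ and $\zeta_j=N_j\theta$. For $j\in I$ take
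$$\xi_j=x_j\partial_{x_j},\qquad \zeta_j=N_j\theta+C\sum_{l\in I\setminus\{j\}}(N_jx_l\partial_{x_l}-N_lx_j\partial_{x_j}).$$
At $p$ the last term contributes $CN_j$ to $dh_l(\zeta_j)$, so (4) holds near $p$ when $C$ is large.

By (2) and (4), the zeros of $\bar\zeta_j$ form a compact subset of $E_j^0(\R)\cap\{q<\alpha^2\}$. Over $E_j^0$ the kernel of $dg/g$ maps isomorphically onto the tangent bundle of $E_j^0$. A generic real perturbation of $\zeta_j$ within this kernel, supported near that compact set, gives (5).
\end{proof}

\begin{lemma}\label{index}
The sum of the indices of $\bar\zeta_j$, taken over the points of $\widetilde E_j^{0,\epsilon}$ lying above its zeros, is $\chi_c(\widetilde E_j^{0,\epsilon})$ if $j\in\mathcal K$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $Y$ be the part of $\widetilde E_j^{0,\epsilon}$ above $Z$, and lift $\bar\zeta_j$ to $Y$. The functions $e^{h_l}$, $l\neq j$, define the faces of the manifold with corners obtained by cutting $E_j(\R)$ along the $E_l$, and $\{q=\alpha^2\}$ is transverse to its strata. For large $R$, the subset $Y_R$ of $Y$ where $h_l\ge-R$ for all $l\neq j$ is thus a compact manifold with corners, obtained by removing collars. It contains all the zeros. The field points inwards on the faces $h_l=-R$ and outwards on the face $q=\alpha^2$. Its total index is
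$$\chi(Y_R)-\chi(\partial'Y_R)=\chi_c(Y_R\setminus\partial'Y_R)=\chi_c(Y).$$
If $j\in\mathcal K$, then $Y=\widetilde E_j^{0,\epsilon}$. Otherwise $E_j^0$ does not meet $\sigma^{-1}(0)$, so $q>0$ on $Y$. By (T) and Thom's isotopy lemma applied to $E_j(\R)$, the map $q:Y\to\,]0,\alpha^2]$ is a trivial fibration. Hence $\chi_c(Y)=0$.
\end{proof}

\subsection{A model for the transport.}
Put $\eta=|\log c|^{-1/2}$. On $W\setminus g^{-1}(0)$ define
$$t_l=\frac{h_l}{\sum_{k\in\mathcal J}N_kh_k},\qquad v=i\sum_{l\in\mathcal J}t_l\,(\xi_l+\eta\zeta_l).$$
We have $t_l\ge0$ and $\sum N_lt_l=1$. Let $\varphi_s$ be the flow of $v$.

\begin{lemma}\label{flow}
For small $c$, the flow $\varphi_s$ is defined on $\bar F_\epsilon$ for $0\le s\le n\pi$ and moves its points by $O(\eta)$ in $M$. The chain $\varphi_{n\pi}(\bar F_\epsilon)$ represents $(\m^ne_\epsilon)^+$. Uniformly for $z\in\bar F_\epsilon$ in a compact part of a real chart,
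\begin{align}
\arg\frac{x_m(\varphi_{n\pi}(z))}{x_m(z)}&=n\pi\Big(t_m+\eta\sum_lt_l\zeta_l^m\Big)(z)+O(\eta^2),\qquad m\in I,\label{e1}\\
\im y(\varphi_{n\pi}(z))&=n\pi\eta\Big(\sum_lt_l\zeta_l'\Big)(z)+O(\eta^2),\label{e2}
\end{align}
where the argument is followed continuously along the trajectory.
\end{lemma}

\begin{proof}
By (1) of Lemma \ref{fields} we have $dg(v)=ig$. So $\varphi_s$ multiplies $g$ by $e^{is}$, and the trajectories stay in $\{|g|=c\}$. There $\sum N_kh_k=-\eta^{-2}+O(1)$. In a real chart it follows that $t_l=O(\eta^2)$ for $l\notin I$. Since $|x_l|\log|x_l|$ is bounded, we also have $t_l|x_l|=O(\eta^2)$ for $l\in I$. By (3), the coefficients of $\xi_l-x_l\partial_{x_l}$ are $O(|x_l|)$ for $l\in I$. Therefore
\begin{equation}\label{e3}
v^m=i\Big(t_m+\eta\sum_lt_l\zeta_l^m\Big)+O(\eta^2),\qquad v'=i\eta\sum_lt_l\zeta_l'+O(\eta^2).
\end{equation}
In particular the velocities $v^mx_m$ and $v'$ are $O(\eta)$. Finitely many charts cover $Z$, so the trajectories exist, stay in $W$ and have length $O(\eta)$.

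Along a trajectory the coefficients of the $\zeta_l$ vary by $O(\eta)$. The $t_l$ vary by $O(\eta^2)$, because every $dh_k(v)$ is bounded and the denominator of $t_l$ has size $\eta^{-2}$. Integrating \eqref{e3} and taking imaginary parts gives \eqref{e1} and \eqref{e2}.

Finally (2) gives $dq(v)=i\eta q$ on $\{|q|=\alpha^2\}$. Thus $\varphi_s(\bar F_\epsilon)$ is a continuous family of relative cycles of the pairs $(\Phi_t,A_{t,\tau})$, with $(t,\tau)=(\epsilon ce^{is},\eta s)$. It ends at $(\m^ne_\epsilon)^+$, since $0<n\pi\eta<2\pi$.
\end{proof}

\begin{lemma}\label{loc}
Suppose that, for a sequence $c\to0$, points $z_c\in\bar F_\epsilon$ converge to $p\in Z$ and $\varphi_{n\pi}(z_c)$ is real. Then $p\in E_j^0$ for some $j$ with $N_j\mid n$, and $\bar\zeta_j(p)=0$.
\end{lemma}

\begin{proof}
Take a real chart at $p\in E_I^0$. The left hand side of \eqref{e1} at $z_c$ is $\pi k_m$ for an integer $k_m$. Since $k_m=nt_m+O(\eta)$, we have $k_m\ge0$ for small $c$. Since the argument of $g$ increases by $n\pi$, we have $\sum_{m\in I}N_mk_m=n$. The resolution being $n$-separating, exactly one $k_j$ is non-zero, and $n=N_jk_j$. After extraction $j$ does not depend on $c$.

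It follows that $t_j=1/N_j+O(\eta)$ and $t_l=O(\eta)$ for all $l\ne j$. Equations \eqref{e1} and \eqref{e2} become
$$t_m+\frac{\eta}{N_j}\zeta_j^m(z_c)=O(\eta^2)\quad(m\in I\setminus\{j\}),\qquad\frac{\eta}{N_j}\zeta_j'(z_c)=O(\eta^2).$$
As $t_m\ge0$, dividing by $\eta$ gives in the limit $\zeta_j^m(p)\le0$ and $\zeta_j'(p)=0$. All the $x_m$ vanish at $p$, so $\zeta_j$ vanishes at $p$ as an ordinary tangent vector. Hence $dh_m(\zeta_j)(p)=\zeta_j^m(p)\le0$ for $m\in I\setminus\{j\}$. By (4) of Lemma \ref{fields} this forces $I=\{j\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We compute $\langle\m^ne_\epsilon,e\rangle$ by intersecting $\varphi_{n\pi}(\bar F_\epsilon)$ with $\bar F_{(-1)^n\epsilon}$. Fix disjoint small real charts at the finitely many zeros $p\in E_j^0$ of the fields $\bar\zeta_j$ with $N_j\mid n$. By Lemma \ref{loc}, for small $c$ all intersection points come from points close to these zeros.

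Consider such a chart $(x,y)$, with $g=\pm x^{N_j}$. Put $k=n/N_j$, and let $D$ be a small closed real ball around $y(p)$. Near $p$ the fibre $\bar F_\epsilon$ consists of the discs $\{b\}\times D$, where $b$ is a real root of $\pm b^{N_j}=\epsilon c$. They correspond to the points of $\widetilde E_j^{0,\epsilon}$ above $p$. The flow multiplies $x$ by $e^{is/N_j}$, so it sends $\{b\}\times D$ into the sheet $\{x=(-1)^kb\}$, on which $y$ is a holomorphic coordinate system. Here $t_l=O(\eta^2)$ for $l\neq j$ and $b=O(\eta)$, so \eqref{e2} reads
$$\im y(\varphi_{n\pi}(b,y))=k\pi\eta\,\bar\zeta_j(y)+O(\eta^2).$$
For small $c$ this map has degree $\ind_p\bar\zeta_j$ on $D$.

It remains to compare orientations. We have $dg/g=N_j\,dx/x$, and $\sigma^*(dz_1\wedge\dots\wedge dz_d)$ is a real unit times $x^{\nu_j-1}dx\wedge dy$. So $\omega$ is a real unit times $x^{\nu_j}dy$. Relative to $dy$, the orientations of the real discs $x=b$ and $x=(-1)^kb$ therefore differ by $(-1)^{k\nu_j}$. By Remark \ref{sign}, the disc $\{b\}\times D$ contributes $(-1)^{k\nu_j}\ind_p\bar\zeta_j$. Summing with Lemma \ref{index}, we obtain
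$$\langle\m^ne_\epsilon,e\rangle=\sum_{j\in\mathcal K,\ N_j\mid n}(-1)^{\nu_jn/N_j}\chi_c(\widetilde E_j^{0,\epsilon}),$$
which is $a_n^\epsilon$ by \eqref{coef}.
\end{proof}

\section{Motivic real Milnor fibres, poles and linking numbers}

\subsection{The expansion at infinity.}

\begin{cor}\label{limit}
The expansion of $\ZZ_f^\epsilon$ at infinity is $-\sum_{n\ge0}\langle\m^{-n}e_\epsilon,e\rangle T^{-n}$. In particular, for a polynomial $f$ and $\epsilon\in\{1,-1,>,<\}$,
$$\chi_c(S_f^\epsilon)=\chi_c(\bar F_\epsilon)=(-1)^{d+1}\chi_c(F_\epsilon).$$
\end{cor}

\begin{proof}
The group $V$ is finitely generated and $\m$ is invertible, so $T\m(1-T\m)^{-1}=-(1-T^{-1}\m^{-1})^{-1}$. The constant term is given by Proposition \ref{zero}. The last equality follows from Poincar\'e duality on $\bar F_{\pm1}$.
\end{proof}

\begin{remark}
Theorem 4.4 of \cite{CF} also states that $-\chi_c(S_f^>)$ is the Euler characteristic of the set $\{f\ge0\}$ on a small sphere, and similarly for $<$. For an isolated critical point this follows as in \cite{CF}, since that set has the Euler characteristic of $\bar F_1$. It is false in general, as $f(x,y)=x^2$ shows.
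\end{remark}

\subsection{Poles and Jordan blocks.}
Let $\kappa:\widetilde U\to U$ be the infinite cyclic covering of $U\setminus f^{-1}(0)$ defined by $\arg f$. The complex of nearby cycles is $\psi=(R\kappa_*\C)|_{f^{-1}(0)}$, and its stalks are the cohomologies of the complex Milnor fibres. Near $0$ its monodromy $\h$ splits it into a finite sum $\bigoplus\psi_\lambda$, with $\h-\lambda$ nilpotent on $\psi_\lambda$ (see \cite{Di}, Section 4.2).

\begin{cor}\label{poles}
Let $T_0$ be a pole of order $k$ of $\ZZ_f^\epsilon$, and $\lambda=T_0^2$. Then $(\h-\lambda)^{k-1}$ is non-zero on the restriction of $\psi_\lambda$ to every neighbourhood of $0$ in $\R^d$. In particular $\lambda$ is an eigenvalue of the local monodromy of $f$ at some real point of each such neighbourhood.
\end{cor}

\begin{proof}
By \eqref{signs} we may assume $\epsilon=\pm1$. Put $\Omega=\mathcal B\setminus\{q=\alpha^2\}$. A locally closed set in subscript denotes restriction followed by extension by zero. The natural morphism
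$$\psi_\Omega\longrightarrow(R\kappa_*\C_{\kappa^{-1}\Omega})|_{f^{-1}(0)}$$
is the direct image, under the proper map $\sigma$, of the analogous morphism on $M$. The latter is an isomorphism, because by Remark \ref{product} the set $\Omega$ is locally defined by coordinates independent of the $x_m$. Since $\mathcal B$ is compact and the family of \ref{choice} is locally trivial, we obtain
$$\mathbb H^{d-1}(\psi_\Omega)=H^{d-1}(\Phi_{\epsilon c},A_{\epsilon c,0};\C)=\mathrm{Hom}(V_\epsilon,\C).$$
We orient the monodromy so that $\h$ is the transpose of $\m^2$.

The set $\R^d\cap\{\epsilon f>0\}$ lifts to $\widetilde U$. Restriction to this lift is a morphism from $\psi$ to a complex supported on $\R^d$, and evaluation on $e_\epsilon$ factors through it. Evaluation on $e_\epsilon$ therefore factors through the $\h$-equivariant map
$$\mathbb H^{d-1}(\psi_\Omega)\longrightarrow\mathbb H^{d-1}(\psi_{\Omega\cap\R^d}),$$
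where $\Omega\cap\R^d$ is the open real ball of radius $\alpha$.

Let $P$ be a non-zero polynomial such that $P(\h)=0$ on the restriction of $\psi$ to this ball. Then $P(\m^2)e_\epsilon=0$ in $V\otimes\C$. By Theorem \ref{main}, the order of the pole of $\ZZ_f^\epsilon$ at $T_0^{-1}$ is at most the multiplicity of $\lambda$ as a root of $P$. This order is $k$, since $\ZZ_f^\epsilon$ has real coefficients and $|T_0|=1$ by \eqref{DL}. As $\alpha$ may be taken arbitrarily small, the statement follows.
\end{proof}

When the complex singularity is isolated and $\lambda\ne1$, the complex $\psi_\lambda$ is supported at the origin. The monodromy on the cohomology of the Milnor fibre then has a Jordan block of size at least $k$ for $\lambda$.

\subsection{Linking numbers and topological invariance.}
For a $(d-1)$-cycle of $\C^d\setminus\R^d$, reduced if $d=1$, the degree of $\im z$ as a map to $\R^d\setminus\{0\}$ is its \emph{linking number} $\lk$ with $\R^d$.

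The real tube $\Delta=\mathcal N\cap\R^d$ is contractible, since it retracts onto the cone $\Delta\cap f^{-1}(0)$. Its boundary is $\bar F_1\cup\bar F_{-1}\cup G$, where $G$ lies in the sphere of radius $\alpha$. Given real numbers $s_1,s_{-1}$, let $s(x)$ be the affine function of $f(x)$ equal to $s_\epsilon$ where $f=\epsilon c$. With Notation \ref{uw} and $0<\tau<\pi$, let $C(s_1,s_{-1})$ be the image of $\partial\Delta$ under $x\mapsto u_{s(x)}(w_\tau(x))$. If $s_{\pm1}\notin\pi\Z$, then $f$ or $q$ is non-real at each point of this cycle, so it avoids $\R^d$.

\begin{lemma}\label{tube}
One has $\lk C(s_1,s_{-1})=1$ for $s_{\pm1}\in\,]0,\pi[$. This number increases by $\langle\m^ke_\epsilon,e\rangle$ when $s_\epsilon$ increases through $k\pi$.
\end{lemma}

\begin{proof}
For the first assertion we may take $s_1=s_{-1}=\tau$ small. The imaginary part of our map is then $\tau\im(u+w)+O(\tau^2)$. The field $\im(u+w)$ points outwards on every face of $\Delta$, so its degree is $\chi(\Delta)=1$.

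The jump is the degree of $\im z$ on the cylinder swept out by the cycle. This cylinder meets $\R^d$ only for $s_\epsilon=k\pi$, at the real points of $u_{k\pi}w_\tau(\bar F_\epsilon)$. Near these points we may compute the degree in holomorphic coordinates $(\log(\pm f),y)$ which are real and positively oriented on $\R^d$. Their imaginary part is $(s_\epsilon-k\pi,\im y)$, and Remark \ref{sign} concludes.
\end{proof}

From now on we assume, as in \cite{CF}, that $\grad f$ does not vanish on a punctured neighbourhood of $0$ in $\R^d$. The complex critical locus may have any dimension.

Let $B\subset\C^d$ be the open ball of radius $\rho$. By Milnor's theorem, $f/|f|:B\setminus f^{-1}(0)\to S^1$ is a locally trivial fibration (\cite{Mi}, and \cite{CSS} for this form). We identify $B_n=B\cap\{(-1)^n\im f>0\}$ with the part $n\pi<\arg f<(n+1)\pi$ of $\kappa^{-1}(B)$. Each inclusion $B_n\subset\kappa^{-1}(B)$ is then a homotopy equivalence. The set
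$$B^+=\{z\in B;\ \im f(z)\ge0,\ df(z)\ne0\}$$
is a manifold with boundary, with interior $B_0$, and it contains $B\cap\R^d\setminus\{0\}$. A small real sphere centred at $0$ thus defines a class $\delta_0\in\widetilde H_{d-1}(B_0)$, represented by pushing the sphere in the direction $i\grad f$. This is the kind of cycle considered in \cite{Je} and \cite{Ba}. Let $\delta_n\in\widetilde H_{d-1}(B_n)$ be the class with the same image in $\kappa^{-1}(B)$. Note that $B_n$ does not meet $\R^d$.

\begin{theorem}\label{link}
Under this hypothesis, for every $n\ge1$,
\begin{align*}
\lk\delta_n&=1+\sum_{k=1}^na_k^1+\sum_{k=1}^{n-1}a_k^{-1}\\
&=(-1)^{nd}\chi_c\{\gamma\in\mathcal L_n;\ f(\gamma(t))\equiv at^n,\ a\le0\}.
\end{align*}
\end{theorem}

\begin{proof}
The complement of the last set in $\mathcal L_n$ is the disjoint union of the preimages of the $X_{k,f}^>$, $k\le n$, and of the $X_{k,f}^<$, $k<n$. With \eqref{signs} this gives the second equality. By Lemma \ref{tube} and Theorem \ref{main}, the middle term is the linking number of
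$$C_n=C\big(n\pi+\tfrac\pi2,\,n\pi-\tfrac\pi2\big)=u_{n\pi}(C_0).$$
The cycle $C_0$ lies in $\Phi_{ic}\cup Q$, where $Q=\mathcal N\cap\{q=\alpha^2e^{i\tau}\}$. We shall deform it inside this set to a cycle $C'$ of $\Phi_{ic}$ representing $\delta_0$. This will suffice: $u_{n\pi}(C')$ represents $\delta_n$, and it is homotopic to $C_n$ in $\Phi_{\pm ic}\cup Q$, which avoids $\R^d$.

By hypothesis $(f,q)$ is a submersion near the real link $K=\R^d\cap\{f=0,\ q=\alpha^2\}$. Choose smooth fields $\partial_1,\partial_2$ near $K$ with $df(\partial_1)=dq(\partial_2)=1$ and $dq(\partial_1)=df(\partial_2)=0$. We may take $u=if\partial_1$ and $w=iq\partial_2$ on a neighbourhood of $K$ independent of $c$. For small $\tau$ and $c$, the motions of points of $G$ described below take place in this neighbourhood.

For $C_0$ we have $s(x)=\pi f(x)/2c$. The homotopy $u_{\theta s(x)}w_{\theta\tau}(x)$, $0\le\theta\le1$, joins $\partial\Delta$ to $C_0$. Along it $f$ takes the value $f(x)e^{i\theta s(x)}$, whose imaginary part is non-negative, so it stays in $B^+$. Next, move each point $z$ of the image of $G$ for unit time along $(ic-f(z))\partial_1$, the factor being fixed at its initial value. Then $q$ is constant and $f$ runs along the segment from $f(z)$ to $ic$. This motion takes place in $Q\cap B^+$ and fixes the points already in $\Phi_{ic}$. It deforms $C_0$ to a cycle $C'$ of $\Phi_{ic}$, homotopic to $\partial\Delta$ in $B^+$. Finally $\partial\Delta$ is homologous to a small sphere in $B\cap\R^d\setminus\{0\}$, so $C'$ represents $\delta_0$.
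\end{proof}

For $n=0$ the same argument gives $\deg\grad f=\lk\delta_0=1-\chi(\bar F_{-1})$, which is Khimshiashvili's formula \cite{Kh}.

\begin{cor}\label{inv}
Let $f$ and $f'$ have no real critical point near $0$, except possibly $0$. Suppose that $f'=f\circ\Theta$ for a germ of homeomorphism $\Theta$ of $(\C^d,0)$ which maps $\R^d$ onto $\R^d$. Then $\ZZ_f^\epsilon=\ZZ_{f'}^\epsilon$ for the five symbols $\epsilon$.
\end{cor}

\begin{proof}
Choose the ball $B'$ for $f'$ so that $\Theta(B')\subset B$. A collar of the boundary of $B^+$ shows that the inclusion of $B_0$ in $B_0\cup(B\cap\R^d\setminus\{0\})$ is a homotopy equivalence. The map $\Theta$ respects these sets and preserves the class of a small real sphere up to sign. Hence $\Theta_*\delta_0'=\pm\delta_0$. Since $\Theta$ preserves the argument of the function, $\Theta_*\delta_n'=\pm\delta_n$ with the same sign.

The map $\widetilde H_{d-1}(B'\setminus\R^d)\to\widetilde H_{d-1}(B\setminus\R^d)$ between infinite cyclic groups is onto, because $\Theta(B')$ contains a ball centred at $0$. So $\lk\delta_n'=\pm\lk\delta_n$, with a sign independent of $n$.

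If $df(0)=0$, then $a_1^1=0$ and $\lk\delta_1=1$. If $df(0)\ne0$, then $a_k^{\pm1}=(-1)^k$ and every $\lk\delta_n$ vanishes. The two germs are therefore in the same case, and in both cases $\lk\delta_n'=\lk\delta_n$ for all $n\geq1$. The same holds for $-f$ and $-f'$. By Theorem \ref{link}, the linking numbers of $f$ and $-f$ determine $a_n^1$ and $a_n^{-1}$ by induction on $n$.
\end{proof}

\begin{remark}
Both members of the pair $(\C^d,\R^d)$ are needed. The germs $x^2$ and $x^4$ are topologically equivalent over $\R$, the germs $x^2+y^2$ and $xy$ are linearly equivalent over $\C$, and in each case the series $\ZZ^1$ differ. We have not proved Corollary \ref{inv} for non-isolated real critical points. Theorem \ref{main} holds there, but its Seifert form uses the quadrics $\{q=\mathrm{const}\}$, which a homeomorphism need not preserve.
\end{remark}

\begin{example}
Let $f(x,y)=xy$. Applying $\chi_c$ to the zeta function computed at the end of \cite{CF} gives
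$$\ZZ_f^1(T)=\frac{-2T^2}{(1+T)^2},\qquad a_n^1=(-1)^{n-1}\,2(n-1).$$
Let us recover these numbers from the fibres. The fibre $\Phi_t$ is an annulus with coordinate $x$, whose ends are $|x|\approx\alpha$ and $|y|\approx\alpha$, and $\bar F_1$ consists of two arcs joining the ends. We carry these arcs through $n$ half-turns and then from $A_{t,0}$ to $A_{t,\tau}$. Along each of them $\arg x$ now runs, up to a shift by $\pi$, from about $\tau/2$ at the first end to about $n\pi-\tau/2$ at the second. Each arc thus crosses the real locus $n-1$ times. Since $\omega=-f\,dx/x$, Remark \ref{sign} gives the sign $(-1)^{n-1}$ to every crossing, and the total is $a_n^1$.

The double pole at $T=-1$ comes from the Dehn twist of the annulus, as in Corollary \ref{poles}. The value $-\ZZ_f^1(\infty)=2$ is the Euler characteristic of the two arcs.
\end{example}

\end{document}
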